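\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\OC{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\bG{\mathbf{G}}
\def\bT{\mathbf{T}}
\def\bL{\mathbf{L}}
\def\rX{\mathrm{X}}
\def\rY{\mathrm{Y}}
\def\rZ{\mathrm{Z}}
\def\II{\mathrm{i}}
\def\St{\mathrm{St}}
\def\exc{\chi_{\mathrm{exc}}}
\def\Hc{\mathrm{H}_c}
\def\HH{\mathrm{H}}
\def\Rgc{\mathrm{R}\Gamma_c}
\def\Rg{\mathrm{R}\Gamma}
\def\sR{{}^*\!R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Green's walk and the Brauer trees of unipotent blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

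\begin{abstract}
We give a simpler proof of the theorem of Craven, Dudas and Rouquier which
determines the Brauer trees of unipotent blocks of finite groups of Lie type,
with their planar embedding and their labelling. The new ingredient is an
inequality between the time at which Green's walk meets an edge and the
Frobenius eigenvalues on the virtual cohomology of Deligne--Lusztig varieties.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Brauer and Dade, a block with cyclic defect groups has been
described by a planar tree, and Feit \cite{Fe} reduced the problem of listing
these trees to quasisimple groups. Most of those are groups of Lie type, for
which the central case is that of unipotent blocks in non-defining
characteristic. The work of many authors, recalled in \S\ref{se:known}, settled
all but twelve families of such blocks, in types ${}^2E_6$, $E_7$ and $E_8$. For
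several other trees it left open which of two complex conjugate characters lies
on which side of the real stem. Craven, Dudas and Rouquier \cite{CDR} answered
both questions, confirming a conjecture of Craven \cite{Cr}. We give a simpler
proof of their theorem.

\begin{theorem}\label{th:main}
Let $G$ be a finite group of Lie type and $\ell$ a prime different from the
defining characteristic. The planar-embedded Brauer tree of every unipotent
$\ell$-block of $G$ with cyclic defect groups is known, together with the
labelling of its vertices in Lusztig's parametrization. Whatever is not provided
by the earlier work listed in \S\ref{se:known} is given in \S\ref{se:trees} and
in the appendix.
\end{theorem}

The proof in \cite{CDR} finds explicit representatives for pieces of the
mod-$\ell$ cohomology complexes of Deligne--Lusztig varieties. Its hardest part
is to control torsion for compactified varieties of dimension up to $14$. This
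is done separately for each block and one simple module at a time, starting from
their rational cohomology and from a torsion-freeness result for products of two
such varieties.

We replace this analysis by one inequality. Suppose that $G$ has cyclic Sylow
$\ell$-subgroups, and for simplicity that it is split over $\mathbb{F}_q$. Let
$m$ be the least length of an element of the Weyl group whose torus has order
divisible by $\ell$. Let $M$ be the head of the $j$-th syzygy of the trivial
module, that is, the $j$-th edge of Green's walk. Theorem~\ref{th:walk} produces
an element $v$ of length $|v|\le m$ and an integer $t$ such that $M$ pairs
non-trivially with the $q^t$-eigenspace of Frobenius on the \emph{virtual}
cohomology of the variety attached to $v$, and
\[
|v|+\lceil h/2\rceil\ \le\ t\ \le\ j-\lfloor h/2\rfloor ,
\qquad\text{where } h=\max(0,j-m).
\]
Very few pairs $(v,t)$ see a given cuspidal module, so the inequality leaves the
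walk almost no freedom. The only varieties whose individual cohomology groups we
need are the Coxeter varieties, where they were found by Lusztig \cite{Lu76}.

The inequality comes from a quantitative form of the result of Bonnaf\'e and
Rouquier \cite[\S8]{BR03} that a simple module is seen only in middle degree by
the smallest variety which sees it. The idea of reading Green's walk from
Frobenius eigenvalues is due to Dudas and Rouquier \cite{DR}. Several other ideas
come from \cite{CDR}. Lemmas \ref{le:exc}, \ref{le:branches} and
\ref{le:coxeter} and Corollary \ref{co:start} are versions of results proved
there, and the use of Harish-Chandra induction for $d=9$ is theirs. So is the use
of the product $\phi_{8,1}\otimes E_6[\theta]_1$ to link the cases $d=15$ and
$d=18$, although we pass between these cases in the opposite direction. We prove
all of this afresh, and quote no result of \cite{CDR}. The recent work of Eteve
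\cite{Et} on the disjointness of the cohomology groups is not needed.

Section \ref{se:geometry} proves the inequality. Section \ref{se:blocks} recalls
the known trees, establishes some general properties and collects the numerical
data. The remaining trees are determined in Section \ref{se:trees} and listed in
the appendix.

\section{Notation}

Let $K$ be a sufficiently large finite extension of $\mathbb{Q}_\ell$, with ring
of integers $\OC$ and residue field $k$. For complexes of $kG$-modules we put
$\Hom^i(C,C')=\Hom_{D^b(kG)}(C,C'[i])$. We write $P_M$ for the projective cover
of $M$ and $\Omega$ for the syzygy operator.

Let $\bG$ be a connected reductive group with a Steinberg endomorphism $F$, and
let $G=\bG^F$. The least power $\sigma=F^\delta$ which is a split Frobenius
endomorphism is defined over a field with $Q=q^\delta$ elements. Let $\bT$ be a
quasi-split maximal torus, $(W,S)$ the Weyl group, $|v|$ the length of $v\in W$,
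and $T_v=\bT^{vF}$. Let $r$ be the number of $F$-orbits on $S$ and $c$ a Coxeter
element, so that $|c|=r$. For an $F$-stable subset $I$ of $S$, let $L_I$ be the
standard Levi subgroup and $R_I$, $\sR_I$ the Harish-Chandra functors.

An element of $W$ is \emph{minimal} if it has minimal length in its
$F$-conjugacy class. A minimal element is \emph{elliptic} if it lies in no proper
$F$-stable standard parabolic subgroup. Its length is then at least $r$ and
congruent to $r$ modulo $2$, and the elliptic elements of length $r$ are the
Coxeter elements \cite{GP,GKP}. Throughout, $\ell$ divides $|G|$ and
\[
m=\min\{\,|v| : \ell \text{ divides } |T_v|\,\}.
\]

\section{Modular representations and geometry}\label{se:geometry}

\subsection{Deligne--Lusztig varieties}

For a word $u=(s_1,\dots,s_n)$ in $S$, put $|u|=n$ and $T_u=T_{s_1\cdots s_n}$.
Let $\rX(u)$ be the variety of sequences $(\mathbf{B}_0,\dots,\mathbf{B}_n)$ of
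Borel subgroups with $\mathbf{B}_{i-1},\mathbf{B}_i$ in relative position $s_i$
and $\mathbf{B}_n=F(\mathbf{B}_0)$. It is smooth of dimension $n$, and $G$ and
$\sigma$ act on it. We identify an element $v\in W$ with one of its reduced
words. There is a Galois covering $\rY(u)\to\rX(u)$ with group $T_u$. Let
$\rZ(u)$ be the intermediate covering whose group is the Sylow $\ell$-subgroup
$D_u$ of $T_u$. Thus $\rZ(u)=\rX(u)$ if $|u|<m$.

The stabilizers in $G$ of points of $\rZ(u)$ are $\ell'$-groups, so the complexes
$\Rgc(\rZ(u),\OC)$ and $\Rg(\rZ(u),\OC)$ are perfect. For $\mu\in k^\times$, a
subscript $\mu$ denotes the direct summand on which the eigenvalues of $\sigma$
reduce to $\mu$. The Tate twist $(-a)$ multiplies eigenvalues by $Q^a$. We use
the following standard facts.

\begin{itemize}
\item[(G1)] Braid moves and $F$-cyclic shifts of $u$ do not change
$\Rgc(\rX(u),k)$ with its actions of $G$ and $\sigma$. They transform any word
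either into a minimal element or into a word $(s,s,u')$. The variety
$\rX(s,s,u')$ is the union of a line bundle over $\rX(u')$ and a
$\mathbb{G}_m$-bundle over $\rX(s,u')$. Hence $\Rgc(\rX(s,s,u'),k)$ is an
iterated extension of
\[
\Rgc(\rX(u'),k)(-1)[-2],\quad \Rgc(\rX(s,u'),k)[-1],\quad
\Rgc(\rX(s,u'),k)(-1)[-2].
\]
See \cite[Theorem 1.6]{DL}, \cite[Proposition 3.2.10]{DMR} and \cite{GP,GKP}.
\item[(G2)] If $v$ is minimal then $\rX(v)$ is affine \cite{He,BR08}. So
$\Hc^i(\rZ(v),k)=0$ for $i<|v|$ and $\HH^i(\rZ(v),k)=0$ for $i>|v|$, and the same
holds for $\rX(v)$.
\item[(G3)] If the letters of $u$ lie in a proper $F$-stable subset $I$ of $S$,
then $\Rgc(\rZ(u),k)$ and $\Rgc(\rX(u),k)$ are Harish-Chandra induced from $L_I$.
So $\Hom^*(M,-)$ kills them when $M$ is cuspidal.
\item[(G4)] The variety $\rX(v)$ has a smooth compactification
$\overline{\rX}(v)$. Its boundary is a normal crossings divisor, whose strata are
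the $\rX(u)$ for the proper subwords $u$ of $v$. Let $v_i$ be obtained by
deleting the $i$-th letter. The covering $\rY(v)$ is tamely ramified along
$\rX(v_i)$. The map from tame inertia to $T_v$ is the same at all points of
$\rX(v_i)$, and its cokernel is a quotient of $T_{v_i}$. See
\cite[Lemmas 9.11 and 9.13]{DL} and \cite[Th\'eor\`eme 1.2]{BR09}.
\end{itemize}

\begin{lem}\label{le:boundary}
Let $v\in W$. Put $Z=\rX(v)$, or assume $|v|\le m$ and put $Z=\rZ(v)$. Then the
cone of $\Rgc(Z,k)\to\Rg(Z,k)$ is an iterated extension, compatible with $G$ and
$\sigma$, of complexes $\Rgc(\rX(u),k)(-a)[-a]$, where $u$ is a proper subword of
$v$ and $0\le a\le|v|-|u|$.
\end{lem}

\begin{proof}
Let $D$ be the group of the covering $Z\to\rX(v)$, let $\mathcal{L}$ be the direct
image of the constant sheaf, and let $\iota:\rX(v)\to\overline{\rX}(v)$ be the
inclusion. The cone is the cohomology of the boundary with coefficients in
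$R\iota_*\mathcal{L}$. Along a stratum $\rX(u)$ of codimension $n$, the
$\ell$-part of the tame inertia group is $\Gamma=\mathbb{Z}_\ell(1)^n$. The map
$\Gamma\to D$ is onto: this is clear if $D=1$, and otherwise follows from (G4),
since $\ell\nmid|T_{v_i}|$. Its kernel $\Gamma_0$ is free of rank $n$ and does not
depend on the point. By Shapiro's lemma, $R^a\iota_*\mathcal{L}$ restricts on
$\rX(u)$ to the constant sheaf
\[
\HH^a(\Gamma,kD)=\HH^a(\Gamma_0,k)=\textstyle\bigwedge^a\Hom(\Gamma_0,k),
\]
which is a sum of $\binom{n}{a}$ copies of $k(-a)$. Now filter by the strata and
by $a$.
\end{proof}

The next lemma is a special case of \cite[Proposition 8.10]{BR03}.

\begin{lem}\label{le:middle}
Let $M$ be a cuspidal $kG$-module. If $\ell\nmid|T_c|$, or if $M$ is projective,
then $\Hom^i(M,\Rgc(\rX(c),k))=0$ for $i\ne r$.
\end{lem}

\begin{proof}
By Lemma \ref{le:boundary} and (G3), this group equals
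$\Hom^i(M,\Rg(\rX(c),k))$. By (G2) the first description shows that it vanishes
for $i<r$. The second shows that it vanishes for $i>r$, because either $M$ is
projective, or $\Rg(\rX(c),k)$ is a complex of injective modules in degrees at
most $r$.
\end{proof}

\subsection{Simple modules and eigenvalues of Frobenius}

Fix a simple $kG$-module $M$ and put
\[
H^i(u)=\Hom^i(M,\Rgc(\rZ(u),k)).
\]

\begin{definition}
Let $v$ be minimal and $\mu\in k^\times$. The pair $(v,\mu)$ \emph{detects} $M$ if
$\sum_i(-1)^i\dim H^i(v)_\mu\ne0$.
\end{definition}

This sum is the coefficient of $P_M$ in the virtual projective character of
$\Rgc(\rZ(v),\OC)_\mu$. So detection is a property of ordinary characters. By
(G3), only elliptic elements detect cuspidal modules.

\begin{prop}\label{pr:window}
Let $u$ be a word of length less than $m$, or a minimal element of length $m$.
Then $H^i(u)=0$ for $i<|u|$. Every eigenvalue of $\sigma$ on $H^i(u)$ has the form
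$\mu Q^a$, where $(v,\mu)$ detects $M$ and
\[
i-|u|\ \le\ a\ \le\ |u|-|v|.
\]
If $|u|=m$, we can take $v=u$ or $|v|<m$.
\end{prop}

\begin{proof}
We use induction on $|u|$. Consider first a complex
\begin{equation}\label{eq:piece}
\Rgc(\rX(u'),k)(-a')[-b],\qquad n=|u|-|u'|\ge1,\quad 0\le a'\le n,\quad b\le a'+n.
\end{equation}
By induction, an eigenvalue on $\Hom^i(M,-)$ of this complex is $\mu Q^{a'+a''}$,
where $(v,\mu)$ detects $M$ and $i-b-|u'|\le a''\le|u'|-|v|$. Then $a=a'+a''$
satisfies the required inequalities.

By (G1) there are two cases. If $u$ begins with $(s,s)$, then $\Rgc(\rX(u),k)$ is
an extension of three complexes \eqref{eq:piece}. Each has $b\ge n$, which gives
the vanishing as well.

Suppose that $u$ is minimal. The vanishing follows from (G2). The complex
$\Rg(\rZ(u),k)$ is perfect, so by (G2) it is a complex of injective modules in
degrees at most $|u|$. Hence for $i>|u|$ the group $H^i(u)$ is a quotient of
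$\Hom^i(M,C[-1])$, where $C$ is the cone in Lemma \ref{le:boundary}. As $C[-1]$ is
an extension of complexes \eqref{eq:piece} with $b=a'+1$, we are done for
$i>|u|$. Finally, let $\nu$ be an eigenvalue on $H^{|u|}(u)$. If $(u,\nu)$ detects
$M$, take $v=u$ and $a=0$. If not, then $\nu$ also occurs on $H^i(u)$ for some
$i>|u|$, and the previous case applies.
\end{proof}

\subsection{Syzygies of the trivial module}

\begin{theorem}\label{th:walk}
Assume that the Sylow $\ell$-subgroups of $G$ are cyclic, and that $w\in W$ has
length $m$ and $|T_w|_\ell=|G|_\ell$. Let $M$ be a simple $kG$-module with
$\Ext^j_{kG}(k,M)\neq0$, and put $h=\max(0,j-m)$. Then $M$ is detected by a pair
$(v,Q^t)$, where $v=w$ or $|v|<m$, and $t$ is an integer with
\[
|v|+\lceil h/2\rceil\ \le\ t\ \le\ j-\lfloor h/2\rfloor .
\]
In particular, $|v|\le t\le j$.
\end{theorem}

\begin{proof}
If $g^{-1}F(g)$ represents $w$, then $(g\bT g^{-1})^F\simeq T_w$ fixes a point of
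$\rX(w)$. So the canonical map $k\to\Rg(\rX(w),k)$ splits on restriction to a
Sylow $\ell$-subgroup. Since this restriction is injective on $\Ext$-groups,
\begin{equation}\label{eq:unit}
0\ne\Ext^j_{kG}(M^*,k)\hookrightarrow\Hom^j(M^*,\Rg(\rX(w),k)).
\end{equation}
The image is fixed by $\sigma$, so $1$ is an eigenvalue of $\sigma$ on the
right-hand side.

That group is the abutment of the Hochschild--Serre spectral sequence, with terms
\[
\HH^l\bigl(D_w,\Hom^{j-l}(M^*,\Rg(\rZ(w),k))\bigr),\qquad l\ge0.
\]
By Poincar\'e duality, and because $\Rgc(\rZ(w),k)$ is perfect, the coefficient
module is $H^{2m-j+l}(w)^*(-m)$. The group $D_w$ is cyclic and $\sigma$ acts on it
by $x\mapsto x^Q$, so $\sigma$ acts on $\HH^l(D_w,k)$ by $Q^{\lceil l/2\rceil}$.
Filter the coefficient module by $\sigma$-stable submodules with trivial
$D_w$-action on the quotients. We find that, for some $l\ge0$, the scalar
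$Q^{m+\lceil l/2\rceil}$ is an eigenvalue on $H^{2m-j+l}(w)$.

By Proposition \ref{pr:window}, we have $l\ge j-m$, so $l\ge h$. Moreover $M$ is
detected by a pair $(v,Q^t)$ with $t=m+\lceil l/2\rceil-a$ and
$m-j+l\le a\le m-|v|$. Thus
$|v|+\lceil l/2\rceil\le t\le j-\lfloor l/2\rfloor$.
\end{proof}

\section{Unipotent blocks with cyclic defect groups}\label{se:blocks}

\subsection{Brauer trees}\label{se:brauer}

Let $A=\OC Gb$ be a unipotent block with cyclic defect groups, and let $\TT$ be its
Brauer tree, with $e$ edges. In the blocks we study, the non-unipotent characters
form a single vertex $\exc$, which we call exceptional even if its multiplicity
is $1$. The edges are the simple modules, and $P_M$ lifts to a lattice affording
the sum of the two ends of $M$. An edge $M'$ follows $M$ in the cyclic order at a
common vertex when $\Ext^1(M,M')\ne0$.

\emph{Green's walk} \cite{Gr} is a sequence of lattices $\Lambda_j$, for
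$j\in\mathbb{Z}/2e$, with $\Lambda_{j+1}=\Omega\Lambda_j$. The lattice $\Lambda_j$
affords a vertex $\chi_j$ and has a simple head $M_j$. The edge $M_j$ joins
$\chi_j$ to $\chi_{j+1}$ and follows $M_{j-1}$ at $\chi_j$. So the walk determines
the planar tree. A lattice with simple reduction which affords a leaf is one of
the $\Lambda_j$. For the principal block we take $\Lambda_0=\OC$, so that
Theorem~\ref{th:walk} applies to $M_j$.

If $A$ is stable under duality, the real vertices form a line, the \emph{real
stem}, and duality reflects $\TT$ in this line. We start the walk at one end of
the stem. Then $\chi_{-j}=\chi_j^*$, and $\chi_e$ is the other end. If $\St$ lies
in $A$ then it is adjacent to $\exc$, being the only unipotent constituent of a
Gelfand--Graev character.

Let $\TT_M$ be the set of vertices which $M$ separates from $\exc$. The Brauer
character of $M$ is a signed sum of the reductions of the $\chi\in\TT_M$. Also, the
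unipotent part of $\Hc^*(\rZ(v),K)$ is $\Hc^*(\rX(v),K)$. Write $[v]_\mu$ for the
virtual character of $b\Hc^*(\rX(v),K)_\mu$. We obtain two rules, which we use
without further comment.
\begin{itemize}
\item If $(v,\mu)$ detects $M$, then some $\chi\in\TT_M$ occurs in $[v]_\mu$.
\item If $\ell\nmid|T_v|$ and $[v]_\mu=\pm\chi\pm\psi$, then $(v,\mu)$ detects
exactly the edges of the path from $\chi$ to $\psi$.
\end{itemize}

Let $\rho$ be a cuspidal unipotent character of $L_I$, with $I\ne S$ and
$\ell\nmid|L_I|$. The edges whose projective covers occur in $R_I(\rho)$ form
disjoint lines, namely the Brauer trees of the corresponding Hecke algebra. These
are known \cite{Ge92}, \cite[Appendix F]{GP}, \cite{Cr}. We call them
\emph{branches}. We list a branch as $\psi_0,\dots,\psi_s$, from the \emph{outer
end}, of smaller degree, to the \emph{inner end}. We write $N_i$ for the edge
between $\psi_{i-1}$ and $\psi_i$.

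\subsection{The known trees}\label{se:known}

The characters in unipotent blocks are known for all $\ell$ \cite{BMM,CE94,En}. If
$e\le2$, the tree is a line which can be read from their degrees. As $e$ divides
$\ell-1$, we may assume that $\ell\ge5$ and $e>2$.

Suppose that $\ell$ divides the order of the centre of a simply connected
component $\mathrm{SL}_n(q')$ or $\mathrm{SU}_n(q')$. That component has only one
unipotent block \cite{CE93}, whose defect groups are not cyclic even modulo the
centre. So this does not happen. By \cite[Theorem 17.7]{CE}, the block $A$ is then
the tensor product of the group algebra of $Z(\bG)^F_\ell$ with a unipotent block
of the adjoint group. Hence we may assume that $\bG$ is simple. For $E_8$ and
$\ell=5$, the cyclic blocks in the tables of \cite{En} have $e=2$, so $\ell$ is
good.

Leave aside the Suzuki and Ree groups, and let $d$ be the order of $q$ modulo
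$\ell$. The unipotent characters of $A$ form the $d$-Harish-Chandra series of a
$d$-cuspidal pair $(\bL,\lambda)$. The other characters are the
$\pm R_{\bL}^{\bG}(\lambda\xi)$, for $\xi$ a non-trivial linear character of
$\ell$-power order \cite{BMM,CE94}.

Like \cite{CDR}, we start from the following results.
\begin{itemize}
\item The underlying tree is known, up to exchanging complex conjugate
characters, for classical groups \cite{FS84,FS90}, for ${}^2B_2$ \cite{Bu}, $G_2$
\cite{Sh}, ${}^3D_4$ \cite{Ge91}, the Ree groups \cite{Hi}, $E_6$ \cite{HLM}, $F_4$
and ${}^2E_6$ \cite{HL}, and for $E_7$ and $E_8$ \cite{DR,Cr}. The exceptions are
the blocks in (a) and (b) below.
\item If $\ell$ divides the relevant cyclotomic factor of $|T_c|$, that is, in the
Coxeter case, the labelled planar tree of the principal block is known
\cite{Du,DR}. Each Harish-Chandra series is a line attached to $\exc$, and these
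lines are ordered by their Frobenius eigenvalues.
\end{itemize}
For a line there is nothing more to determine. The following blocks remain.
\begin{itemize}
\item[(a)] The eight blocks of Table \ref{ta:blocks}. They are principal, except
for $E_7$ with $d=10$ and $E_8$ with $d=12,18$. In these three cases $\lambda$ is,
respectively, the cuspidal character $\phi_{21}$ of ${}^2A_2(q)$, the character
${}^3D_4[1]$, and again $\phi_{21}$.
\item[(b)] The four blocks of $E_7$ and $E_8$ with $d=9$.
\item[(c)] The other blocks with non-real characters for $E_7$ with $d=12$, and for
$E_8$ with $d=12,14,18$.
\item[(d)] The principal blocks of $G_2$, $F_4$, $E_6$ with $d=3,8,9$ respectively,
one block of ${}^2B_2$, and two blocks each of ${}^2G_2$ and ${}^2F_4$.
\end{itemize}
For (c) and (d) only the embedding and the labelling are in question.

We use the character names of \cite[\S13.9]{Ca}, writing $1$ and $\varepsilon$ for
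the trivial and sign characters of a relative Weyl group. Thus $G[\alpha]$ is
cuspidal, with Frobenius eigenvalues in $\alpha Q^{\mathbb{Z}/2}$. The roots of
unity $\theta$, $\II$, $\zeta$ of orders $3$, $4$, $5$ are those which reduce to
$q^{d/3}$, $q^{d/4}$, $q^{d/5}$, when these make sense. We fix $\sqrt q\in\OC$, of
odd order modulo $\ell$ if $d$ is odd. For $d=10,14$ we let $\II$ reduce to
$\sqrt q^{\,d/2}$.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|l|}\hline
$G$&$d$&branches, from outer to inner end&cuspidal\\\hline
${}^2E_6$&12&$1,\phi_{9,2},\phi_{16,5},\phi_{9,10},\St$&${}^2E_6[\theta^{\pm1}]$\\
&&$\phi'_{2,4},\phi'_{8,3},\phi_{12,4},\phi''_{8,9},\phi''_{2,16}$&\\\hline
$E_7$&10&$\phi_{7,1},\phi_{27,2},\phi_{168,6},\phi_{378,9},\phi_{378,14},\phi_{168,21},\phi_{27,37},\phi_{7,46}$&$E_7[\pm\II]$\\\hline
$E_7$&14&$1,\phi_{27,2},\phi_{105,5},\phi_{189,10},\phi_{189,17},\phi_{105,26},\phi_{27,37},\St$&$E_7[\pm\II]$\\
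&&$D_4$: $\varepsilon_1,r\varepsilon_1,r\varepsilon_2,\varepsilon_2$&\\\hline
$E_8$&12&$\phi_{28,8},\phi_{160,7},\phi_{300,8},\phi_{840,14},\phi_{1344,19},$&$E_8[-1]$\\
&&\qquad$\phi_{840,26},\phi_{300,44},\phi_{160,55},\phi_{28,68}$&$E_8[-\theta^{\pm1}]$\\\hline
$E_8$&15&$1,\phi_{84,4},\phi_{1344,8},\phi_{4096,12},\phi_{5670,18},\phi_{4096,26},\phi_{1344,38},\phi_{84,64},\St$&$E_8[\theta^{\pm1}]$\\
&&$\phi_{8,1},\phi_{112,3},\phi_{1400,7},\phi_{4096,11},\phi_{5600,19},$&$E_8[\zeta^{\pm1}]$\\
&&\qquad$\phi_{4096,27},\phi_{1400,37},\phi_{112,63},\phi_{8,91}$&$E_8[\zeta^{\pm2}]$\\
&&$E_6[\theta^{\pm1}]$: $1,\phi_{2,2},\varepsilon$&\\\hline
$E_8$&18&$\phi_{8,1},\phi_{35,2},\phi_{300,8},\phi_{840,13},\phi_{1134,20},\phi_{840,31},\phi_{300,44},\phi_{35,74},\phi_{8,91}$&$E_8[\theta^{\pm1}]$\\
&&$D_4$: $\phi'_{1,12},\phi'_{4,7},\phi'_{6,6},\phi''_{4,7},\phi''_{1,12}$&$E_8[-\theta^{\pm1}]$\\\hline
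$E_8$&20&$1,\phi_{112,3},\phi_{567,6},\phi_{1296,13},\phi_{1680,22},\phi_{1296,33},\phi_{567,46},\phi_{112,63},\St$&$E_8[\pm\II]$\\
&&$D_4$: $1,\phi_{9,2},\phi_{16,5},\phi_{9,10},\varepsilon$&$E_8[\zeta^{\pm1}],E_8[\zeta^{\pm2}]$\\\hline
$E_8$&24&$1,\phi_{35,2},\phi_{160,7},\phi_{350,14},\phi_{448,25},\phi_{350,38},\phi_{160,55},\phi_{35,74},\St$&$E_8[\pm\II]$\\
&&$D_4$: $\phi'_{2,4},\phi'_{8,3},\phi_{12,4},\phi''_{8,9},\phi''_{2,16}$&$E_8[-\theta^{\pm1}]$\\
&&$E_6[\theta^{\pm1}]$: $\phi'_{1,3},\phi_{2,2},\phi''_{1,3}$&\\\hline
\end{tabular}
\medskip
\caption{The unipotent characters of the blocks in (a). The real ones are
$E_8[-1]$ and those of the principal and $D_4$-series.}\label{ta:blocks}
\end{table}

The principal blocks in (a) and (d) satisfy the hypotheses of Theorem
\ref{th:walk}. For them, $T_c$ and all proper standard Levi subgroups are
$\ell'$-groups, so $m>r$, and the branch of $1$ has $r$ edges and ends at $\St$.
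We have $\ell\nmid|T_c|$ for all blocks in (a) and (b).

\subsection{Properties of the trees}

\subsubsection{The exceptional vertex}

\begin{lem}\label{le:exc}
If $v$ is minimal, $|v|\le m$ and $\ell\nmid|T_v|$, then no pair $(v,\mu)$ detects
an edge containing $\exc$.
\end{lem}

\begin{proof}
Take a counterexample with $|v|$ least. For each edge $M$ containing $\exc$,
Proposition \ref{pr:window} shows that $H^i(v)=0$ for $i\ne|v|$. So the
coefficients of these $P_M$ in $[v]_\mu$ have the same sign, and they are not all
zero. Then $\exc$ occurs in $[v]_\mu$, which is unipotent.
\end{proof}

\subsubsection{Non-cuspidal edges}

\begin{lem}\label{le:branches}
Let $A$ be a block in \emph{(a)} or \emph{(d)}. For every edge $N$ and every
$I\ne S$, the module $\sR_I(N)$ is projective. The non-cuspidal edges are exactly
the edges of the branches.
\end{lem}

\begin{proof}
Both statements are clear when all proper standard Levi subgroups are
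$\ell'$-groups. In the three other cases, $\lambda$ is cuspidal and
$Z^\circ(\bL)$ is anisotropic. So the exceptional characters are cuspidal, by
Lusztig's criterion \cite[Theorem 3.2.22]{GM}.

The functor $\sR_I$ is exact and preserves projectives. It kills one of the
$\Lambda_j$, so it sends all of them to projectives. Let $\chi$ be the end of $N$
in $\TT_N$. The composition factors of its reduction are $N$ and edges $N'$ with
$|\TT_{N'}|<|\TT_N|$. By induction on $|\TT_N|$, the module $\sR_I(N)$ is
projective.

If $\sR_I(N)\neq0$, its lift is therefore a summand of the restrictions of
lattices affording either end of $N$. So the two ends lie in the same
Harish-Chandra series. In these three blocks each non-cuspidal series is a single
branch.
\end{proof}

\subsubsection{Coxeter orbits}

\begin{lem}\label{le:coxeter}
Let $A$ be a block in \emph{(a)} or \emph{(d)}. Let $\psi_0,\dots,\psi_s$ be a
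branch and $\chi$ a unipotent character not on it. Assume that
\[
b\Rgc(\rX(c),K)_\mu\simeq\chi[-r]\oplus\psi_0[-r-t],\qquad 1\le t\le s.
\]
Then $\chi$ is joined to $\psi_t$ by an edge $M$. If $t<s$, the edges $N_t$, $M$,
$N_{t+1}$ occur in this cyclic order at $\psi_t$.
\end{lem}

\begin{proof}
Represent $b\Rgc(\rX(c),\OC)_\mu$ by a minimal complex $C$ of projective lattices.
It has no terms in degrees below $r$. By Lemma \ref{le:middle}, projective covers
of cuspidal modules occur only in $C^r$.

Let $N$ be a non-cuspidal edge, and let $I$ be minimal with $P=\sR_I(N)\ne0$. Then
$P$ is projective and cuspidal, and $P_N$ is a summand of $R_I(P)$. Let $U_I$ be
the unipotent radical of the standard parabolic subgroup. By
\cite[Corollary 2.10]{Lu76}, the quotient $U_I\backslash\rX(c)$ is a trivial torus
bundle over the Coxeter variety of $L_I$, with $L_I$-equivariant projection. By
Lemma \ref{le:middle}, the cohomology of the base has $P$-part concentrated in one
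degree modulo $\ell$. Hence $\Hom(P_N,C)$ has torsion-free cohomology. So $N$ has
the same multiplicity in $\HH^i(kC)$ as in the reduction of $\HH^i(KC)$.

Now let $f$ be the idempotent of $kA$ corresponding to the edges of some branch.
Then $B=f\,kA\,f$ is the Brauer tree algebra of a line. In degrees above $r$, the
terms of $f\,kC$ are projective $B$-modules, and the differentials into them have
image in the radical. For any branch other than the given one, $f\,kC$ is exact in
those degrees, so these terms vanish. For the given branch, the only cohomology in
those degrees is the simple module $N_1$, in degree $r+t$. So these terms begin the
minimal projective resolution of $N_1$ over $B$. Therefore
\[
C=\bigl(0\to C^r\to P_{N_t}\to\dots\to P_{N_1}\to0\bigr).
\]
Taking characters, we see that $C^r$ affords $\chi+\psi_t$. So $C^r=P_M$ for an
edge $M$ joining these two vertices.

If $t<s$, then $N_{t+1}$ occurs in the $t$-th syzygy of $N_1$ over $B$, hence in
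the image of $P_M\to P_{N_t}$ modulo $\ell$. This image is uniserial, and its
composition factors are the edges from $M$ to $N_t$ in the cyclic order at
$\psi_t$.
\end{proof}

\subsubsection{The beginning of the walk}

\begin{cor}\label{co:start}
Let $A$ be a principal block in \emph{(a)} or \emph{(d)}. Then
$\chi_0,\dots,\chi_r$ is the branch from $1$ to $\St$, and $M_r$ is a non-real edge
detected by $(c,Q^r)$. If $A$ has only one pair of non-real unipotent characters,
the walk begins
\[
1,\ \dots,\ \St,\ \chi,\ \St,\ \exc,
\]
where $\chi$ is the member of that pair which occurs in $\Hc^*(\rX(c),K)_{Q^r}$.
\end{cor}

\begin{proof}
For $j<r$, Theorem \ref{th:walk} shows that $M_j$ is detected by an element of
length less than $r$. So $M_j$ is not cuspidal, and the walk follows the branch to
$\St$. As $\St$ is not a leaf, $M_r$ is not in the branch. It is therefore
cuspidal, and Theorem \ref{th:walk} gives $|v|=t=r$. By Lemma \ref{le:exc}, $M_r$
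is not the edge from $\St$ to $\exc$, so it is not in the real stem. The last
statement follows.
\end{proof}

\subsubsection{Harish-Chandra induction}

\begin{lem}\label{le:induce}
Let $\rho$ be a cuspidal unipotent character of $L_I$ which is a leaf of a cyclic
block, with defect groups of the same order as those of $A$. Let $\chi\in A$ lie in
its Harish-Chandra series. Then $\chi$ is a leaf. If $\Lambda$ and $\Lambda'$ are
lattices affording $\chi$ and $\rho$, then $\Omega^j\Lambda$ is a summand of
$R_I(\Omega^j\Lambda')$ for all $j\in\mathbb{Z}$.
\end{lem}

\begin{proof}
The endomorphism ring of $R_I(\Lambda')$ is a Hecke algebra, and its reduction is
the endomorphism ring of $R_I(k\Lambda')$. The Schur element attached to $\chi$ is
$\dim R_I(\rho)/\chi(1)$, which is a unit by the hypothesis on defects. So
$R_I(\Lambda')$ has a summand $\Lambda$ which affords $\chi$ and satisfies
$\mathrm{End}(k\Lambda)=k$. As $k\Lambda'$ is simple and cuspidal, $k\Lambda$ has
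isomorphic simple head and socle \cite[Theorem 2.4]{GHM}. It is therefore simple.
The last statement holds because $R_I$ is exact and preserves projectives.
\end{proof}

\subsection{Numerical data}\label{se:data}

\subsubsection{Frobenius eigenvalues}

\begin{itemize}
\item[(F1)] The cohomology of $\rX(c)$ is given in \cite[(7.3)]{Lu76}. For $E_7$
and $E_8$, the group $\Hc^{r+n}(\rX(c),K)$ contains one character from each of the
following series for which $n$ is in the stated range, and nothing else.
\[
\begin{array}{l|l|l|l}
\text{series}&\text{range}&\text{eigenvalue}&\text{characters, for increasing }n\\\hline
\text{principal}&0\le n\le r&q^n&\St,\phi_{7,46},\dots,\phi_{7,1},1\quad(E_7)\\
&&&\St,\phi_{8,91},\phi_{28,68},\dots,\phi_{28,8},\phi_{8,1},1\quad(E_8)\\
D_4&0\le n\le r-4&-q^{2+n}&\varepsilon,\dots,1\\
E_6[\theta^{\pm1}]&0\le n\le r-6&\theta^{\pm1}q^{3+n}&\varepsilon,1\quad(E_7);\qquad\varepsilon,\phi_{2,1},1\quad(E_8)\\
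E_7[\pm\II]&0\le n\le r-7&\pm\II q^{7/2+n}&\\
E_8[\alpha]&n=0&\alpha q^4&\alpha=-\theta^{\pm1},\zeta^{\pm1},\zeta^{\pm2}
\end{array}
\]
The principal series characters here are the exterior powers of the reflection
representation.
\item[(F2)] In type $E_8$, the elliptic elements of length less than $16$ form one
class for each length $8,10,12,14$ \cite[Appendix B]{GP}. For $d'=30,24,20,15$, the
minimal elements $v$ with characteristic polynomial $\Phi_{d'}$ have length
$240/d'$. A unipotent character $\chi$ occurs in the virtual
$G\times\langle F\rangle$-module $\Hc^*(\rX(v),K)$ exactly when $\Phi_{d'}$ does
not divide its degree. Its eigenvalue is then $\alpha q^{(240-a_\chi-A_\chi)/d'}$
\cite{BM}. Here $\alpha$ is the root of unity attached to its series, and $a_\chi$,
$A_\chi$ are the valuation and the degree of the degree polynomial. For
$E_8[\alpha]$ this eigenvalue is $\alpha q^{|v|/2}$.
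\item[(F3)] Suppose that $G[\alpha]$ occurs in no Deligne--Lusztig character
$R_{v'}(1)$ with $|v'|<|v|$. Then it occurs in the cohomology of no such
$\rX(v')$, and its eigenvalues on $\Hc^*(\rX(v),K)$ equal $\alpha Q^{|v|/2}$.
Indeed, by induction and by (G1), (G2) and Lemma \ref{le:boundary} over $K$, the
map $\Hc^*\to\HH^*$ is an isomorphism on its isotypic part. This part is therefore
in middle degree and pure.
\end{itemize}

\subsubsection{Degrees}

For a block of Table \ref{ta:blocks}, let $\Sigma$ be the sum of the degrees of the
outer ends of its branches and of its cuspidal unipotent characters. The following
are inequalities between explicit polynomials \cite[\S13.9]{Ca}, valid for
$q\ge2$.
\begin{itemize}
\item[(D1)] Each branch has $\psi_s(1)>\psi_{s-1}(1)+\Sigma$, and each exceptional
character has degree greater than $\Sigma$. Also $E_8[-1](1)>\phi_{28,8}(1)$.
\item[(D2)] In $E_8$, the product $\phi_{8,1}(1)\,E_6[\theta]_1(1)$ is less than the
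degree of each of $\phi_{112,63}$, $\phi_{8,91}$, $D_{4,\phi''_{1,12}}$ and the
exceptional characters for $d=15$.
\end{itemize}
In each of them the larger side is the polynomial of larger degree. For $E_8$, for
example, $\Sigma$ has degree $104$ and the inner ends have degree at least $112$,
while the two sides of (D2) have degrees $112$ and at least $114$. At $q=2$ the
smallest ratios are about $1.18$ in (D1), for $E_8$ with $d=12$, and about $3.9$ in
(D2).

The degree of a vertex is at most the sum of the degrees of its neighbours. So
(D1) has the following consequence.

\begin{lem}\label{le:stem}
Let $A$ be a block in \emph{(a)}. Assume that its non-real branches, if any, are
attached to $\St$ or to $\exc$. Then the inner end of each real branch is adjacent
to $\exc$.
\end{lem}

\begin{proof}
We know this for $\St$. By (D1), any other inner end $\psi_s$ has a neighbour,
besides $\psi_{s-1}$, which is neither an outer end nor a cuspidal unipotent
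character. This neighbour is real by our assumption. So it is $\exc$ or the inner
end of the other real branch. In the second case $\exc$ is an end of the stem, and
its real neighbour is an outer end. That other inner end is not $\St$, whose two
real neighbours are known. So $d=18$, there is no non-real branch, and (D1) is
contradicted at $\exc$.
\end{proof}

\section{Determination of the trees}\label{se:trees}

In each application of Lemma \ref{le:coxeter} to $E_7$ or $E_8$, the eigenspace is
read from (F1). The lemma also locates the dual characters, by symmetry.

\subsection{Groups of type $E_7$}

\subsubsection{$d=14$}\label{se:14}
Corollary \ref{co:start} applies with $\chi=E_7[\II]$, and Lemma \ref{le:stem} gives
the rest of the tree. The same argument determines the tree of ${}^2E_6$ for
$d=12$, with $\chi={}^2E_6[\theta]$. Corollary \ref{co:start} also gives the tree
of $E_6$ for $d=9$, with $\chi=E_6[\theta]$.

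\subsubsection{$d=10$}
The $q^6$-eigenspace is $E_7[\II][-7]\oplus\phi_{7,1}[-13]$. Lemma \ref{le:coxeter}
attaches $E_7[\II]$ to $\phi_{27,37}$ and gives the side. Lemma \ref{le:stem} places
$\exc$.

\subsubsection{$d=9$}\label{se:9}
We treat the three blocks of $E_8$ at the same time. Each of the four blocks
consists of two principal series branches with seven vertices, two characters in
the series of $E_6[\theta]$, and their duals. They are listed in the appendix.

Let $\chi$ be in the series of $E_6[\theta]$. The walk for $E_6$ contains the
sequence $E_6[\theta],\St,\exc$. By Lemma \ref{le:induce}, $\chi$ is a leaf, and the
walk for $A$ contains a sequence $\chi,\psi,\exc$, where $\psi$ is a constituent of
$R_I(\St)$. Since $\psi$ is real and adjacent to $\exc$, it is an end of its
branch. It is the inner end, because constituents of $R_I(\St)$ have $a$-value at
least $36$, while the outer ends have $a$-value at most $4$. The two choices of
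$\chi$ give two different edges at $\exc$. So $\exc$ joins the two inner ends, and
each of them carries one such $\chi$, on a known side.

It remains to match the leaves with the branches. Here $m=8\ge r$. By (F1), the
following pairs form the virtual characters $[c]_\mu$:
\[
(1,E_6[\theta]_1)\ \text{ in $E_7$ and $E_8$},\qquad
(\phi_{8,1},E_6[\theta]_{\phi_{2,1}})\ \text{ and }\
(\phi_{28,8},E_6[\theta]_\varepsilon)\ \text{ in $E_8$}.
\]
There is one pair in each block. By Lemma \ref{le:exc}, the path between its two
members avoids $\exc$. This determines the four trees.

\subsubsection{$d=12$}\label{se:induced}
We treat all blocks in (c). Apply Lemma \ref{le:induce} with $\rho=E_6[\theta]$ if
$d=12$, and with $\rho=E_7[\II]$ if $d=14$ or $18$. The labelled planar tree
containing $\rho$ is known, by the Coxeter case or by \S\ref{se:14}. It has as many
edges as $\TT$, and each Harish-Chandra series is a single line in both trees. The
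lemma shows that the two walks meet $\exc$ and the Harish-Chandra series in the
same order. This fixes the embedding and the labelling of $\TT$.

In particular, in the principal block of $E_8$ with $d=18$, the lattice
$\Omega^{12}\OC$ affords $E_6[\theta]_1$, as was shown in \cite{DR}.

\subsection{Groups of type $E_8$}

\subsubsection{$d=12$}
The $q^6$-eigenspace is $E_8[-\theta^2][-8]\oplus\phi_{28,8}[-14]$. Lemma
\ref{le:coxeter} attaches $E_8[-\theta^2]$ to $\phi_{300,44}$ and gives the side. By
Lemma \ref{le:stem}, $\exc$ is adjacent to $\phi_{28,68}$. So $E_8[-1]$ is a leaf at
one end of the stem. By (D1) it is not attached to $\phi_{28,8}$, so it is attached
to $\exc$.

\subsubsection{$d=20$}\label{se:20}
Here $m=12$. The eigenspaces for $q^8$ and $q^{16}$ are
\[
E_8[\zeta][-8]\oplus1[-16]\qquad\text{and}\qquad
E_8[\zeta^3][-8]\oplus D_{4,1}[-12].
\]
So $E_8[\zeta^{\pm1}]$ are adjacent to $\St$, and $E_8[\zeta^{\pm2}]$ to
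$D_{4,\varepsilon}$. By (F1), these four edges are the only cuspidal edges detected
by $c$. The two remaining characters $E_8[\pm\II]$ must be leaves.

By Corollary \ref{co:start}, $\chi_9=E_8[\zeta]$. The edge $M_9$ is cuspidal, so
Theorem \ref{th:walk} shows that it is detected by $c$. Hence $M_9=M_8$ and
$\chi_{10}=\St$. By Theorem \ref{th:walk} and Lemma \ref{le:exc}, $M_{10}$ does not
contain $\exc$. So $\chi_{11}$ is one of $E_8[\pm\II]$. These do not occur in
$\rX(c)$, so $|v|=t=10$. By (F2) their eigenvalues are $\pm\II q^5$, and
$\II q^5\equiv q^{10}$. Thus $\chi_{11}=E_8[\II]$.

By Lemma \ref{le:stem}, the walk continues with $\St$, $\exc$ and
$\chi_{14}=D_{4,\varepsilon}$. So $M_{14}$ leads to one of the leaves
$E_8[\zeta^{\pm2}]$, and Theorem \ref{th:walk} gives $9\le t\le13$. By (F2), the
eigenvalues of $E_8[\zeta^3]$ for $|v|\le12$ are $q^{16}$ and $q^{18}$. Hence
$\chi_{15}=E_8[\zeta^2]$, and the tree is determined.

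\subsubsection{$d=24$}
Here $m=10$, and the $q^8$-eigenspace is $E_8[-\theta^2][-8]\oplus1[-16]$. As in
\S\ref{se:20}, the characters $E_8[-\theta^{\pm1}]$ are leaves attached to $\St$,
with $\chi_9=E_8[-\theta^2]$, and $c$ detects no other cuspidal edge. For any other
cuspidal edge $M_j$, Theorem \ref{th:walk} gives $v=w$ and
\begin{equation}\label{eq:24}
j\ge10,\qquad t=\lceil(j+10)/2\rceil .
\end{equation}

Name each of the remaining non-real characters by the exponent $t$ of its
eigenvalue $q^t$ on $\rX(w)$. By (F2) they form four sets:
\[
\begin{array}{c|c|c|c}
E_8[\II]&E_6[\theta]\text{-branch}&E_6[\theta^2]\text{-branch}&E_8[-\II]\\\hline
11&12,13,14&20,21,22&23
\end{array}
\]
Let $M$ be a cuspidal edge such that $\TT_M$ consists of these characters. Then
$\TT_M$ is a union of some of the four sets, with no two of them dual. We have
$M=M_j=M_{j'}$ with $j'-j=2|\TT_M|-1$, and the values of $t$ given by \eqref{eq:24}
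for $j$ and for $j'$ both lie in $\TT_M$. Up to duality, this leaves three
possibilities:
\[
\TT_M=\{11\},\ j=11;\qquad \TT_M=\{12,13,14\},\ j=13;\qquad
\TT_M=\{11,\dots,14\},\ j=11.
\]
In the third case, the edge joining $E_8[\II]$ to the branch is of the first or
the second kind. It is not of the first kind, since $M_{11}=M$. If it is of the
second kind, then $\chi_{12}=E_8[\II]$ and that edge is $M_{12}$, whereas it should
first be met at $j=13$. So the third case does not occur.

None of these edges or their duals is $M_{10}$, so $\chi_{11}=\exc$. Then
$\chi_{12}=E_8[\II]$ and $\chi_{13}=\exc$, and $M_{13}$ leads to the
$E_6[\theta]$-branch. It meets that branch at its inner end, by (D1). Lemma
\ref{le:stem} completes the tree.

\subsubsection{$d=15$}\label{se:15}
Here $m=16$. The eigenspaces for $q^8$, $q^{10}$ and $q^7$ are
\[
E_6[\theta]_\varepsilon[-8]\oplus1[-16],\qquad
E_8[\zeta^2][-8]\oplus E_6[\theta]_1[-10],\qquad
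E_8[\zeta][-8]\oplus\phi_{8,1}[-15].
\]
Lemma \ref{le:coxeter} joins $E_6[\theta]_\varepsilon$ to $\St$, $E_8[\zeta^2]$ to
$E_6[\theta]_\varepsilon$, and $E_8[\zeta]$ to $\phi_{112,63}$, the last on a known
side. Lemma \ref{le:stem} gives the stem, with $\chi_{30}=\phi_{8,1}$. The two
remaining characters $E_8[\theta^{\pm1}]$ must be leaves.

Their degree is divisible by $\Phi_{30}\Phi_{24}\Phi_{20}$. By (F2) and (F3), they
occur only for $|v|=14$ or $16$, with eigenvalues $\theta^{\pm1}q^7$ and
$\theta^{\pm1}q^8$ respectively. Suppose that one of them is the edge $M_j$, with
$j\le18$. Theorem \ref{th:walk} gives $14\le t\le17$, and $t\le j$. The exponents of
the four eigenvalues are $12,2,13,3$ modulo $15$. So $t=17$, and
\begin{equation}\label{eq:15}
\text{the leaf is $E_8[\theta^2]$, and $j\ge17$.}
\end{equation}

By Corollary \ref{co:start}, $\chi_9=E_6[\theta]_\varepsilon$. The edge to
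$E_8[\zeta^2]$ is detected by $c$ only with the eigenvalue $q^{10}$, so by Theorem
\ref{th:walk} it is not $M_9$. Together with \eqref{eq:15}, this determines the
walk up to time $17$:
\[
\chi_{11}=E_6[\theta]_1,\qquad\chi_{14}=E_8[\zeta^2],\qquad\chi_{16}=\St,\qquad
\chi_{17}=\exc .
\]
The vertex $\chi_{19}$ is now $\exc$, or $\phi_{112,63}$, or a leaf
$E_8[\theta^{\pm1}]$ attached to $\chi_{18}=\phi_{8,91}$. The lattice
$\Omega^{19}\OC$ is a summand of $\Omega^{30}\OC\otimes\Omega^{-11}\OC$, which
affords $\phi_{8,1}\otimes E_6[\theta^2]_1$. So (D2) excludes the first two
possibilities, and $\chi_{19}=E_8[\theta^2]$ by \eqref{eq:15}. The tree is
determined.

The complement of $\Omega^{19}\OC$ in this tensor product is projective. If it
contained $E_8[\theta]$, it would contain $\phi_{8,91}$, contrary to (D2). Taking
duals, we find that for both primitive cube roots of unity $\omega$,
\begin{equation}\label{eq:tensor}
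E_8[\omega^2]\ \text{ is not a constituent of }\ \phi_{8,1}\otimes E_6[\omega]_1 .
\end{equation}
This statement does not depend on $\ell$, since the characters and their
eigenvalues are determined by numbers of fixed points on the varieties $\rX(v)$. By
Zsigmondy's theorem there is always a prime with $d=15$. So \eqref{eq:tensor} holds
for all $q$.

\subsubsection{$d=18$}
The $q^7$-eigenspace is $E_8[-\theta^2][-8]\oplus\phi_{8,1}[-15]$. Lemma
\ref{le:coxeter} attaches $E_8[-\theta^2]$ to $\phi_{35,74}$ and gives the side, and
Lemma \ref{le:stem} gives the stem. The characters $E_8[\theta^{\pm1}]$ must be
leaves.

Start the walk at $\phi_{8,1}$. If these leaves are attached on the same side of
$\exc$ as $\phi_{8,1}$, then $\chi_{12}=\phi_{8,91}$. If they are attached on the
other side, then $\chi_{12}=D_{4,\phi''_{1,12}}$. If they are attached to $\exc$,
then $\chi_{12}$ is one of them. Now $\Lambda_{12}$ is a summand of
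$\Lambda_0\otimes\Omega^{12}\OC$, which affords $\phi_{8,1}\otimes E_6[\theta]_1$ by
\S\ref{se:induced}. So (D2) excludes the first two cases, and
$\chi_{12}=E_8[\theta]$ by \eqref{eq:tensor}.

\subsection{Other exceptional groups}

Only the blocks in (d) remain. Those of $G_2$, $F_4$, $E_6$ and ${}^2B_2$, and that
of ${}^2F_4$ with $\ell\mid Q^2-Q+1$, have a single pair of non-real characters.
Corollary \ref{co:start} gives their embedding and labelling. For the three others
we use the underlying trees from \cite{Hi}.

\subsubsection{${}^2G_2$}
Here $r=1$. Either $\ell\mid Q+1$ and $m=3$, or $\ell\mid Q+\sqrt{3Q}+1$ and $m=5$.
The stem is $1,\St,\exc$, and there are two pairs of non-real leaves. The first
pair is attached to $\St$ and occurs in $\rX(c)$. The second does not occur in
$\rX(c)$, and is attached to $\exc$ if $m=3$ and to $\St$ if $m=5$.

By Corollary \ref{co:start}, $\chi_2$ is the member of the first pair which occurs
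in $\Hc^*(\rX(c),K)_Q$. The walk then meets the second pair along $M_j$, with $j=4$
if $m=3$ and $j=3$ if $m=5$. In both cases Theorem \ref{th:walk} gives $|v|=3$ and
$t=j$. By (F3) the two eigenvalues are $\pm\II Q^{3/2}$, which differ modulo $\ell$.
So $\chi_{j+1}$ is the character whose eigenvalue is congruent to $Q^j$.

\subsubsection{${}^2F_4$}
Let $\ell$ divide $Q^2+Q\sqrt{2Q}+Q+\sqrt{2Q}+1$. Then $Q$ has order $12$ modulo
$\ell$, and $r=2$, $m=10$. Let $\II$ and $\theta$ reduce to $Q^3$ and $Q^8$. The stem
is $1,\phi_{2,3},\St,\exc,{}^2F_4^{\mathrm{IV}}[-1]$. Two dual branches with two
vertices, in the ${}^2B_2$-series, are attached to $\St$ by their inner ends. Each
inner end carries two further leaves, one from the pair
${}^2F_4[-\theta^{\pm1}]$ and one from a pair ${}^2F_4[\pm\II]$. The latter pair
occurs in no $R_v(1)$ with $|v|<6$ \cite{Ma}.

By Corollary \ref{co:start}, $\chi_3$ is the inner end $\psi_1$ which occurs in
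$\Hc^*(\rX(c),K)_{Q^2}$. By \cite[(7.3)]{Lu76}, the $Q^3$-eigenspace is
${}^2F_4[-\theta][-2]\oplus\psi_0[-3]$. So Lemma \ref{le:coxeter} attaches
${}^2F_4[-\theta]$ to $\psi_1$. The three leaves at $\psi_1$ are met along $M_3$,
$M_5$ and $M_7$. By Theorem \ref{th:walk} and (F3), the leaf ${}^2F_4[\pm\II]$ is
$M_7$, with $|v|=6$ and $t\in\{6,7\}$. As $\II Q^3\equiv Q^6$ and
$-\II Q^3\equiv1$, it is ${}^2F_4[\II]$.

Finally, suppose that $M_3={}^2F_4[-\theta]$. The argument giving \eqref{eq:unit}
applies equally to $\overline{\rX}(w)$. So $1$ is an eigenvalue on
$\Hom^3(M_3^*,\Rgc(\rX(u),k))$ for some subword $u$ of $w$. By Proposition
\ref{pr:window} and (G2) we have $|u|\le3$, and by Lemma \ref{le:middle} and (G3) we
have $|u|=3$. No elliptic element has length $3$, so we may take $u=(s,s,u')$. Of
the three complexes in (G1), only $\Rgc(\rX(s,u'),k)[-1]$ contributes in degree
$3$, and then $(s,u')$ is a Coxeter element. The eigenvalue is therefore that of
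${}^2F_4[-\theta^2]$ on $\rX(c)$, namely $-\theta^2Q\equiv Q^{-1}$. This is a
contradiction. Hence $\chi_4=\psi_0$ and $\chi_6={}^2F_4[-\theta]$.

This completes the proof of Theorem \ref{th:main}.\qed

\appendix
\section{The trees}

We describe each tree by the first half $\chi_0,\dots,\chi_e$ of Green's walk. The
second half is its mirror image. Dots denote the path along a branch of Table
\ref{ta:blocks}.

\medskip
{\small
\renewcommand{\arraystretch}{1.35}
\noindent
\begin{tabular}{|c|c|>{\raggedright\arraybackslash}p{12.3cm}|}\hline
$G$&$d$&$\chi_0,\dots,\chi_e$\\\hline
${}^2E_6$&12&$1$, \dots, $\St$, ${}^2E_6[\theta]$, $\St$, $\exc$, $\phi''_{2,16}$, \dots, $\phi'_{2,4}$\\\hline
$E_7$&10&$\phi_{7,1}$, \dots, $\phi_{27,37}$, $E_7[\II]$, $\phi_{27,37}$, $\phi_{7,46}$, $\exc$\\\hline
$E_7$&14&$1$, \dots, $\St$, $E_7[\II]$, $\St$, $\exc$, $D_{4,\varepsilon_2}$, \dots, $D_{4,\varepsilon_1}$\\\hline
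$E_8$&12&$\phi_{28,8}$, \dots, $\phi_{300,44}$, $E_8[-\theta^2]$, $\phi_{300,44}$, $\phi_{160,55}$, $\phi_{28,68}$, $\exc$, $E_8[-1]$\\\hline
$E_8$&15&$1$, \dots, $\St$, $E_6[\theta]_\varepsilon$, \dots, $E_6[\theta]_1$, \dots, $E_6[\theta]_\varepsilon$, $E_8[\zeta^2]$, $E_6[\theta]_\varepsilon$, $\St$, $\exc$, $\phi_{8,91}$, $E_8[\theta^2]$, $\phi_{8,91}$, $\phi_{112,63}$, $E_8[\zeta^4]$, $\phi_{112,63}$, \dots, $\phi_{8,1}$\\\hline
$E_8$&18&$\phi_{8,1}$, \dots, $\phi_{35,74}$, $E_8[-\theta^2]$, $\phi_{35,74}$, $\phi_{8,91}$, $\exc$, $E_8[\theta]$, $\exc$, $D_{4,\phi''_{1,12}}$, \dots, $D_{4,\phi'_{1,12}}$\\\hline
$E_8$&20&$1$, \dots, $\St$, $E_8[\zeta]$, $\St$, $E_8[\II]$, $\St$, $\exc$, $D_{4,\varepsilon}$, $E_8[\zeta^2]$, $D_{4,\varepsilon}$, \dots, $D_{4,1}$\\\hline
$E_8$&24&$1$, \dots, $\St$, $E_8[-\theta^2]$, $\St$, $\exc$, $E_8[\II]$, $\exc$, $E_6[\theta]_{\phi''_{1,3}}$, \dots, $E_6[\theta]_{\phi'_{1,3}}$, \dots, $E_6[\theta]_{\phi''_{1,3}}$, $\exc$, $D_{4,\phi''_{2,16}}$, \dots, $D_{4,\phi'_{2,4}}$\\\hline
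${}^2F_4$&&$1$, $\phi_{2,3}$, $\St$, $\psi_1$, $\psi_0$, $\psi_1$, ${}^2F_4[-\theta]$, $\psi_1$, ${}^2F_4[\II]$, $\psi_1$, $\St$, $\exc$, ${}^2F_4^{\mathrm{IV}}[-1]$\\\hline
\end{tabular}}

\medskip
For $d=9$, the half walk is
\[
\psi_0,\dots,\psi_6,\ E_6[\theta]_\phi,\ \psi_6,\ \exc,\ \psi'_6,\
E_6[\theta^2]_{\phi'},\ \psi'_6,\dots,\psi'_0 .
\]
For each block below, the first row gives $\psi_0,\dots,\psi_6$ and $\phi$, and the
second gives $\psi'_0,\dots,\psi'_6$ and $\phi'$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l|c|}\hline
E_7&1,\phi_{35,4},\phi_{280,8},\phi_{512,12},\phi_{315,16},\phi_{56,30},\phi_{7,46}&1\\
&\phi_{7,1},\phi_{56,3},\phi_{315,7},\phi_{512,11},\phi_{280,17},\phi_{35,31},\St&\varepsilon\\\hline
E_8&1,\phi_{50,8},\phi_{700,16},\phi_{3200,22},\phi_{4096,26},\phi_{1575,34},\phi_{28,68}&1\\
&\phi_{160,7},\phi_{1008,9},\phi_{2800,13},\phi_{5600,21},\phi_{4096,27},\phi_{560,47},\phi_{112,63}&\phi''_{1,3}\\\hline
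E_8&\phi_{8,1},\phi_{400,7},\phi_{1400,11},\phi_{2016,19},\phi_{1400,29},\phi_{400,43},\phi_{8,91}&\phi_{2,1}\\
&\phi_{35,2},\phi_{700,6},\phi_{2240,10},\phi_{3150,18},\phi_{2240,28},\phi_{700,42},\phi_{35,74}&\phi_{2,2}\\\hline
E_8&\phi_{28,8},\phi_{1575,10},\phi_{4096,12},\phi_{3200,16},\phi_{700,28},\phi_{50,56},\St&\varepsilon\\
&\phi_{112,3},\phi_{560,5},\phi_{4096,11},\phi_{5600,15},\phi_{2800,25},\phi_{1008,39},\phi_{160,55}&\phi'_{1,3}\\\hline
\end{array}
\]

\end{document}
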